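\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newtheorem*{Quest}{Question}

\title[A direct construction of linearizing embeddings]{A direct construction of linearizing embeddings of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim and Arathoon characterized the flows that admit a $C^k$ embedding into a finite-dimensional linear flow, when the state space is compact or is the basin of a compact attractor.
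Their argument rests on the Mostow--Palais equivariant embedding theorem and on continuous and smooth converse Lyapunov theorems.
We prove the whole characterization, for $0\leq k\leq\infty$, without these results.
The main step, the embedding of a continuous torus action, comes down to choosing a $\sigma$-compact set of orbit representatives and applying Baire's theorem.
Explicit formulas then extend an embedding from an attractor to its basin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Phi\colon\R\times X\to X$ be a flow, for instance that of a differential equation $\dot x=f(x)$.
A map $F\colon X\to\R^n$ is called \concept{linearizing} when some matrix $B$ satisfies
\[
F\circ\Phi^t=e^{Bt}F\qquad(t\in\R).
\]
If $F$ is also an embedding, it exhibits $\Phi$ as a subsystem of $\dot y=By$.
We allow maps into $\C^n=\R^{2n}$ as well.

Kvalheim and Arathoon \cite{KA} determined when such an embedding exists on a compact space or on the basin of a compact attractor.
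On a compact space, the flow must come from a torus action.
On a basin, the attractor must also have asymptotic phase, and in the smooth category a transverse condition is needed.
These criteria are simple to state, but the proof of their sufficiency calls on the theory of compact transformation groups and on converse Lyapunov theory.

\begin{Quest}
Can the linearizing coordinates be constructed directly from the criteria?
\end{Quest}

We give such a construction, and with it a self-contained proof of all four main theorems of \cite{KA}.

\subsection{Related work}\label{sec:related}

In \cite{KA}, sufficiency in the compact case is a citation of the theorem of Mostow \cite{Mostow} and Palais \cite{Palais57}.
The harder part of that theorem concerns continuous actions.
Its standard proofs use slices, the dimension theory of orbit spaces, and a gluing of local embeddings across orbit types \cite{Mostow,Palais60,Bredon}.
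Kister and Mann \cite{KM} studied the dimension of the target for abelian groups.
To treat basins, \cite{KA} takes a level set of a continuous or smooth Lyapunov function \cite{BS,Wilson,FP} and uses the regularity of the time at which trajectories hit it.
The later work of Kvalheim and Sontag \cite{KS} on equilibria also follows this route.

Several of our ingredients are borrowed.
The proof of necessity is a condensed form of the spectral argument in \cite{KA}.
That paper is also the source of the shape of our embeddings of basins: an embedding of the attractor composed with the phase map, together with decaying coordinates, which form a cone in the continuous case.
In the smooth compact case we use the classical approximation argument for the Mostow--Palais theorem, specialized to tori.
Extension by averaging, and its use to find local cross-sections, go back to Gleason \cite{Gleason}.
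Finding embeddings by Baire category is Hurewicz's method \cite[Ch.~V]{HW}.
Gutman, Levin, and Meyerovitch \cite{GLM} give an equivariant version of it, whose target is infinite-dimensional when the group is infinite.

Lyapunov functions with exact exponential decay are known \cite[Ch.~V.2]{BS}.
Our formula for one is akin to Massera's integrals \cite{Massera} and to the Laplace averages of Koopman theory \cite{MMM}.
Extending a local linearization along the flow is standard \cite{LM,KR}, and the chart that straightens a retraction is Cartan's \cite{Cartan}.

The step that we have not seen elsewhere is the combination of a global $\sigma$-compact cross-section with the open mapping theorem (Lemmas~\ref{lem:section} and~\ref{lem:generic}).
It treats all orbit types at once and requires no dimension theory.

\subsection{Illustration of results}\label{sec:illustration}

Take the Hopf action of the circle on $S^3\subset\C^2$.
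No compact set meets every orbit exactly once, because the Hopf bundle is nontrivial.
However, the $\sigma$-compact set
\[
S=\{z\in S^3: z_1\in(0,\infty)\}\cup\{(0,1)\}
\]
does so.
On any compact part of $S$, an eigenfunction of the action can be prescribed to equal an arbitrary continuous function.
Ordinary general position therefore applies on that part, and Baire's theorem handles countably many parts together.
Thus a generic tuple of sufficiently many invariant functions separates orbits.
Likewise, a generic tuple of eigenfunctions of frequency one has no zero, and so separates the points within each orbit.
The same argument works for any torus action with finitely many stabilizers on a compact subset of $\R^m$.

For a continuous flow on a basin, realized as a bounded subset of $\R^m$, choose a compact neighborhood $K$ of the attractor.
The additional coordinates are then
\[
\rho(x)=\int_{-\infty}^{\infty}e^t\dist(\Phi^t(x),K)\,dt
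\qquad\text{and}\qquad
\rho(x)\,\Phi^{\log\rho(x)}(x).
\]
The smooth case needs no function like $\rho$ at all.

We state the theorems in \S\ref{sec:results}, prove them in \S\ref{sec:proofs}, and compare the two approaches in \S\ref{sec:conclusion}.

\section{Results and examples}\label{sec:results}

Theorems~\ref{th:sc}--\ref{th:sb} below are Theorems~1--4 of \cite{KA}.
Manifolds are Hausdorff, second countable, and without boundary, and the components of a compact manifold may differ in dimension.
The continuous theorems of \cite{KA} concern spaces homeomorphic to a subspace of a manifold.
As noted there, these are the spaces that embed in some $\R^m$, so we write $X\subset\R^m$.
The flow need not extend to $\R^m$.

Let a torus $\TT\cong(S^1)^\ell$ act on $X$ by $(g,x)\mapsto gx$.
A flow of the form $\Phi^t(x)=\exp(t\omega)x$, with $\omega$ in the Lie algebra of $\TT$, is a \concept{$1$-parameter subgroup} of the action.
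The action has \concept{finitely many orbit types} when only finitely many subgroups occur as stabilizers of points.

\subsection{The smooth compact case}

\begin{Th}\label{th:sc}
For $1\leq k\leq\infty$, a $C^k$ flow on a compact $C^k$ manifold $X$ has a linearizing $C^k$ embedding exactly when it is a $1$-parameter subgroup of a $C^k$ torus action.
\end{Th}

The proof shows that, starting from any $C^k$ embedding of $X$, finitely many of its Fourier coefficients along the orbits form a linearizing embedding.

\subsection{The continuous compact case}

\begin{Th}\label{th:cc}
A $C^0$ flow on a compact set $X\subset\R^m$ has a linearizing $C^0$ embedding exactly when it is a $1$-parameter subgroup of a $C^0$ torus action with finitely many orbit types.
\end{Th}

Here finitely many Fourier coefficients of a given embedding may not suffice.

\begin{Ex}
Let $S^1$ act by rotation on $X=\{0\}\cup\{w/j: w\in S^1,\ j=1,2,\dots\}\subset\C$.
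There are two orbit types.
The formulas $\iota(0)=0$ and $\iota(w/j)=(w^j,w^{j+1})/j$ define an embedding into $\C^2$.
Each Fourier coefficient of $\iota$ vanishes on all but at most two of the circles, so no finite list of them is injective.
\end{Ex}

\subsection{The continuous attractor basin case}

A compact invariant set $A$ is \concept{stable} if each neighborhood $U$ of $A$ contains an open $V\supset A$ with $\Phi^t(V)\subset U$ for all $t\geq0$.
Its \concept{basin} consists of the points whose trajectories eventually remain in each neighborhood of $A$.
A stable $A$ is \concept{asymptotically stable} if its basin is a neighborhood of $A$, and \concept{globally} so if the basin is $X$.
An \concept{asymptotic phase map} is a retraction $P\colon X\to A$ that commutes with the flow.

\begin{Th}\label{th:cb}
Suppose that $X\subset\R^m$ is locally compact and that $A$ is a globally asymptotically stable compact invariant set of a $C^0$ flow on $X$.
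A linearizing $C^0$ embedding of $X$ exists exactly when both of the following hold.
\begin{enumerate}
\item[(i)] There is a $C^0$ asymptotic phase map $P\colon X\to A$.
\item[(ii)] The flow on $A$ is a $1$-parameter subgroup of a $C^0$ torus action with finitely many orbit types.
\end{enumerate}
In addition, every linearizing continuous injection of $X$ is a proper embedding.
\end{Th}

The next consequence, also from \cite{KA}, explains why it is enough to study global attractors when $X$ is connected.

\begin{Co}\label{co:global}
If a $C^0$ flow on a connected, locally compact $X\subset\R^m$ has a linearizing continuous injection, then every nonempty asymptotically stable compact invariant set has basin $X$.
\end{Co}

\subsection{The smooth attractor basin case}

A matrix is \concept{Hurwitz} if its eigenvalues lie in the open left half-plane.

\begin{Th}\label{th:sb}
Suppose that $1\leq k\leq\infty$ and that $A$ is a globally asymptotically stable compact invariant set of a $C^k$ flow $\Phi$ on a $C^k$ manifold $X$.
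A linearizing $C^k$ embedding of $X$ exists exactly when all of the following hold.
\begin{enumerate}
\item[(i)] The set $A$ is a $C^k$ embedded submanifold, and there is a $C^k$ asymptotic phase map $P\colon X\to A$.
\item[(ii)] The flow on $A$ is a $1$-parameter subgroup of a $C^k$ torus action.
\item[(iii)] There are an open $U\supset A$, a $C^k$ map $G$ from $U$ to a Euclidean space, and a Hurwitz matrix $B$ such that $\ker dG_a=T_aA$ for all $a\in A$, and $G(\Phi^t(x))=e^{Bt}G(x)$ whenever $x$ and $\Phi^t(x)$ lie in $U$.
\end{enumerate}
In addition, every such embedding is proper.
\end{Th}

\begin{Rem}
The statement in \cite{KA} also assumes that the vector field generating $\Phi$ is uniquely integrable, in order to apply a smooth converse Lyapunov theorem.
Our proof makes no use of this assumption.
\end{Rem}

\section{Proofs}\label{sec:proofs}

Besides calculus and the Jordan form, we use the theorems of Tietze, Weierstrass, and Baire, the open mapping theorem for Banach spaces, and the fact that a compact connected abelian Lie group is a torus.
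For Theorem~\ref{th:sc} we also use two facts about a compact $C^k$ manifold with $k\geq1$: it has a $C^k$ embedding into some $\R^m$, and its embeddings form an open set in the $C^1$ topology \cite[\S\S1.3, 2.1]{Hirsch}.

We begin with a lemma that supplies necessity and properness in all four cases.

\begin{Lem}\label{lem:nec}
Let $A$ be a globally asymptotically stable compact invariant set of a $C^0$ flow on a locally compact metrizable space $X$, and let $F$ be a linearizing continuous injection.
In suitable linear coordinates on a subspace containing its image, $F=(F_0,F_-)\colon X\to\C^p\times\C^q$, where
\[
F_0\circ\Phi^t=e^{Dt}F_0,\qquad F_-\circ\Phi^t=e^{B_-t}F_-,
\]
the matrix $D$ is diagonal with entries in $i\R$, and $B_-$ is Hurwitz.
Furthermore:
\begin{enumerate}
\item[(a)] there is a $C^0$ asymptotic phase map $P$ with $F\circ P=(F_0,0)$;
\item[(b)] the closure $\TT$ of $\{e^{Dt}:t\in\R\}$ is a torus that acts on $F_0(A)\cong A$ with finitely many orbit types;
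\item[(c)] $F$ is proper, and is therefore a $C^0$ embedding with closed image.
\end{enumerate}
\end{Lem}

\begin{proof}
Forward trajectories in $X$ are precompact, so $F(X)$ lies in the space of complex vectors with bounded forward trajectory.
By the Jordan form, this space is the sum of the eigenspaces with eigenvalue in $i\R$ and the generalized eigenspaces with eigenvalue in the open left half-plane.
This gives the splitting.
The group $\TT$ is a closed connected group of diagonal unitary matrices, hence a torus.

(a) Since $\TT$ is a compact group, there are $t_j\to\infty$ with $e^{Dt_j}\to I$.
Then $F(\Phi^{t_j}(x))\to(F_0(x),0)$, and this limit lies in $F(A)$ because $\Phi^{t_j}(x)$ accumulates at a point of $A$.
As $A$ is compact, $P\coloneqq(F|_A)^{-1}\circ(F_0,0)$ is continuous, and it commutes with the flow.
The bounded set $F_-(A)$ equals $e^{B_-t}F_-(A)$ for all $t$, so $F_-|_A=0$ and $P|_A=\id$.

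(b) Since $F_-|_A=0$, the map $F_0$ embeds $A$.
Its image is closed and invariant under every $e^{Dt}$, hence under $\TT$.
The stabilizer of a point of $\C^p$ depends only on which of its coordinates vanish.

(c) Let $K$ be a compact neighborhood of $A$.
If $F_-(x)=0$, then $x=P(x)\in A$, so $|F_-|\geq\delta$ on $\partial K$ for some $\delta>0$.
Given $R>0$, choose $s$ with $\|e^{B_-t}\|R<\delta$ for all $t\geq s$.
If $|F_-(x)|\leq R$, then the connected set $\{\Phi^t(x):t\geq s\}$ misses $\partial K$ and meets $K$, so it lies in $K$.
Hence $\{|F_-|\leq R\}$ is contained in the compact set $\Phi^{-s}(K)$.
\end{proof}

For the compact cases, let a torus $\TT$ with Haar probability measure $dg$ act continuously on a compact space $X$.
Given a character $\chi\colon\TT\to S^1$, a map $f\colon X\to\C^N$ has \concept{weight $\chi$} if $f(gx)=\chi(g)f(x)$ for all $g$ and $x$.
For any continuous $f$, the Fourier coefficient
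\[
\Pi_\chi f(x)\coloneqq\int_\TT\overline{\chi(g)}\,f(gx)\,dg
\]
is continuous and has weight $\chi$.
It is $C^k$ if $f$ and the action are.
Since $\chi(\exp(t\omega))=e^{i\lambda t}$ for some real $\lambda$, a finite list of maps, each having a weight, is linearizing for every $1$-parameter subgroup.
It remains to find such a list that is an embedding.

\begin{proof}[Proof of Theorem~\ref{th:sc}]
For necessity, apply Lemma~\ref{lem:nec}(b) with $A=X$.
The action is $C^k$ because it is the restriction of a linear action to a $C^k$ submanifold.

Conversely, take a $C^k$ embedding $\iota\colon X\to\R^m$.
Let $\kappa_j$ be the Fej\'er kernels of $\TT$, which are nonnegative trigonometric polynomials of integral one concentrating at the identity.
The map $g\mapsto\iota(g\,\cdot)$ is continuous from $\TT$ to $C^1(X,\R^m)$, so
\[
\iota_j(x)\coloneqq\int_\TT\kappa_j(g)\,\iota(gx)\,dg
\]
converges to $\iota$ in $C^1$.
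Thus some $\iota_j$ is an embedding.
It is a linear combination of finitely many $\Pi_\chi\iota$, so the list of these coefficients is an injective $C^k$ immersion of the compact manifold $X$.
\end{proof}

In the next three lemmas, $X\subset\R^m$ is compact and $\TT$ acts continuously with finitely many orbit types.
For each stabilizer $H$, let $X_H$ be the set of points whose stabilizer equals $H$.
It is invariant because $\TT$ is abelian.
Since $\TT/H$ is a torus, we can fix a possibly empty set of characters $\Lambda_H=\{\chi_1,\dots,\chi_r\}$ such that
\begin{equation}\label{eq:chars}
(\chi_1,\dots,\chi_r)\colon\TT\to(S^1)^r\quad\text{is onto and has kernel }H.
\end{equation}

\begin{Lem}\label{lem:extend}
Let $K\subset X$ be compact and meet each orbit at most once, and let $\chi$ be trivial on the stabilizer of each point of $K$.
Then every continuous $h\colon K\to\C^N$ extends to a continuous map of weight $\chi$ on $X$.
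\end{Lem}

\begin{proof}
The rule $gx\mapsto\chi(g)h(x)$ is well defined on the compact set $\TT K$.
It is continuous because $\TT\times K\to\TT K$ is a quotient map.
Extend it to $X$ by Tietze's theorem and apply $\Pi_\chi$, which leaves its values on $\TT K$ unchanged.
\end{proof}

\begin{Lem}\label{lem:section}
Some $\sigma$-compact set $S_H\subset X_H$ meets each orbit in $X_H$ exactly once.
\end{Lem}

\begin{proof}
Given $x\in X_H$, Lemma~\ref{lem:extend} provides continuous $u_i\colon X\to\C$ of weight $\chi_i\in\Lambda_H$ with $u_i(x)=1$.
Let $U$ be the invariant open neighborhood of $x$ where all the $u_i$ are nonzero, and let $Z$ be the relatively closed subset of $U$ where they are all real and positive.
For $y\in U$, we have $gy\in Z$ exactly when $\chi_i(g)=|u_i(y)|/u_i(y)$ for all $i$.
By \eqref{eq:chars}, these equations single out one coset of $H$.
So $Z$ meets each orbit in $U\cap X_H$ exactly once.

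Choose countably many such pairs $(U_j,Z_j)$ with the $U_j$ covering $X_H$, and represent each orbit in the first $U_j$ that contains it:
\[
S_H\coloneqq\bigcup_j\Bigl((X_H\cap Z_j)\setminus(U_1\cup\dots\cup U_{j-1})\Bigr).
\]
The set $X_H$ is locally closed, since it is obtained from the fixed set $\Fix(H)$ by removing $\Fix(H')$ for the finitely many stabilizers $H'\supsetneq H$.
Each term of the union is therefore locally closed in the compact metric space $X$, hence $\sigma$-compact.
\end{proof}

\begin{Lem}\label{lem:generic}
For each character $\chi$ there is a continuous $f_\chi\colon X\to\C^{m+1}$ of weight $\chi$ that is injective and nowhere zero on $S\coloneqq\bigcup_{H\subset\ker\chi}S_H$.
\end{Lem}

\begin{proof}
Let $E$ be the Banach space of continuous maps $X\to\C^{m+1}$ of weight $\chi$, with the supremum norm.
For disjoint compact sets $K,L\subset S$, consider the condition
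\begin{equation}\label{eq:sep}
f(K)\cap\bigl(f(L)\cup\{0\}\bigr)=\varnothing.
\end{equation}
It defines an open subset of $C(K\cup L,\C^{m+1})$.
To see that this subset is dense, approximate a given map by a polynomial map $p\colon\R^m\to\C^{m+1}$.
The vectors $p(y)-p(x)$ and $-p(x)$ depend smoothly on at most $2m$ real parameters, so they form a null set in $\R^{2m+2}$.
For any small $v$ outside that set, the map equal to $p+v$ on $K$ and to $p$ on $L$ satisfies \eqref{eq:sep}.

The restriction operator $E\to C(K\cup L,\C^{m+1})$ is onto by Lemma~\ref{lem:extend}, hence open.
Preimages of dense sets under open maps are dense, so \eqref{eq:sep} holds on a dense open subset of $E$.

Now write $S$ as a countable union of compact sets, and intersect these with the closed balls of rational center and radius.
This gives a countable family of compact sets, including $\varnothing$, that covers $S$.
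Any two distinct points of $S$ lie in disjoint members of the family.
By Baire's theorem, some $f_\chi\in E$ satisfies \eqref{eq:sep} for all disjoint members $K$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cc}]
Necessity is Lemma~\ref{lem:nec}(b) with $A=X$.

Conversely, let $F$ be the list of the maps $f_\chi$ for $\chi$ in the finite set $\{1\}\cup\bigcup_H\Lambda_H$, and suppose that $F(x)=F(y)$.
The map $f_1$ is constant on orbits and injective on a set that meets every orbit, so $y=gx$ for some $g\in\TT$.
Let $H$ be the stabilizer of $x$, and let $\chi\in\Lambda_H$.
The orbit of $x$ meets $S_H$, so $f_\chi(x)\neq0$.
From $f_\chi(x)=f_\chi(y)=\chi(g)f_\chi(x)$ we get $\chi(g)=1$.
Hence $g\in H$ by \eqref{eq:chars}, and $y=x$.
Thus $F$ is a continuous injection of a compact space, and so an embedding.
\end{proof}

We turn to basins.

\begin{proof}[Proof of Theorem~\ref{th:cb}]
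Lemma~\ref{lem:nec} gives necessity and the last assertion.
So we assume (i) and (ii), and need only construct a linearizing continuous injection.
Since $\R^m$ is homeomorphic to an open ball, we may take $X$ to be bounded.

Attraction is uniform on compact sets: if $L\subset X$ is compact and $U$ is a neighborhood of $A$, then
\begin{equation}\label{eq:unif}
\Phi^t(L)\subset U\quad\text{for all large }t.
\end{equation}
Indeed, with $V$ as in the definition of stability, finitely many of the open sets $\Phi^{-s}(V)$ cover $L$.

Fix a compact neighborhood $K$ of $A$ in $X$, and put
\[
\rho(x)\coloneqq\int_{-\infty}^{\infty}e^t\dist(\Phi^t(x),K)\,dt.
\]
The integrand is at most a constant times $e^t$.
By \eqref{eq:unif} it vanishes for large $t$, locally uniformly in $x$.
So $\rho$ is finite and continuous, and a change of variable gives $\rho\circ\Phi^s=e^{-s}\rho$.
The zero set of $\rho$ is $\bigcap_t\Phi^t(K)$, which equals $A$ by \eqref{eq:unif} and the invariance of $A$.

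It follows that $\pi(x)\coloneqq\Phi^{\log\rho(x)}(x)$ defines a bounded continuous map $X\setminus A\to\R^m$ that is constant along trajectories.
The product $\rho\pi$, extended by zero on $A$, is therefore continuous and satisfies $(\rho\pi)\circ\Phi^s=e^{-s}\rho\pi$.
Let $F_A$ be a linearizing embedding of $A$ from Theorem~\ref{th:cc}.
Then
\[
F\coloneqq(F_A\circ P,\ \rho,\ \rho\pi)
\]
is continuous and linearizing.
It is injective because $x$ can be recovered from $F(x)$.
If $\rho(x)=0$, then $x\in A$ and the first entry is $F_A(x)$.
Otherwise $x=\Phi^{-\log\rho(x)}(\pi(x))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:global}]
The basin $Y$ is nonempty, invariant, and open, hence locally compact.
If $F$ is the injection, then $F(Y)$ is closed by Lemma~\ref{lem:nec}(c).
So $Y=F^{-1}(F(Y))$ is also closed, and $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sb}]
Let $F$ be a linearizing $C^k$ embedding, and apply Lemma~\ref{lem:nec}.
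Then $F$ is proper, and $P=F^{-1}\circ(F_0,0)$ is a $C^k$ map $X\to X$ with $P\circ P=P$ and fixed set $A$.
In a chart centered at $a\in A$, put $Q=dP_a$ and
\[
h(x)=QP(x)+(I-Q)(x-P(x)).
\]
Since $Q^2=Q$, we have $dh_a=I$ and $h\circ P=Q\circ h$ near $a$.
So $h$ is a $C^k$ chart in which $P$ becomes the linear projection $Q$.
Therefore $A$ is a $C^k$ embedded submanifold with $T_aA=\ker(I-Q)$, and (i) holds.
The linear action in Lemma~\ref{lem:nec}(b) is $C^k$ on the submanifold $F_0(A)$, which gives (ii).
Differentiating $(0,F_-)=F-F\circ P$ at $a$ yields $(0,(dF_-)_a)=dF_a(I-Q)$.
Since $dF_a$ is injective, $G=F_-$ satisfies (iii) with $U=X$.

Conversely, assume (i)--(iii).
Extend $G$ to $X$ by
\[
\widetilde G(x)\coloneqq e^{-Bt}G(\Phi^t(x))\qquad\text{for any $t$ with }\Phi^t(x)\in U.
\]
By (iii), the value does not depend on $t$.
Hence $\widetilde G\circ\Phi^s=e^{Bs}\widetilde G$, and $\widetilde G$ is $C^k$ on each of the open sets $\Phi^{-t}(U)$, which cover $X$.
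Let $F_A$ be a linearizing $C^k$ embedding of $A$ from Theorem~\ref{th:sc}, and put
\[
F\coloneqq(F_A\circ P,\ \widetilde G).
\]
This map is $C^k$, linearizing, and injective on $A$.
At $a\in A$, its first entry has injective derivative on $T_aA=\ker d\widetilde G_a$.
So $F$ is an injective immersion near each point of $A$.
Every trajectory enters one of these neighborhoods, and $F\circ\Phi^t$ differs from $F$ by an invertible matrix, so $F$ is an immersion everywhere.

If $F(x)=F(y)$, then $F(\Phi^t(x))=F(\Phi^t(y))$ for all $t$.
Choose $t_j\to\infty$ such that $\Phi^{t_j}(x)\to a\in A$ and $\Phi^{t_j}(y)\to b\in A$.
Then $F(a)=F(b)$, so $a=b$.
Injectivity near $a$ gives $\Phi^{t_j}(x)=\Phi^{t_j}(y)$ for large $j$, whence $x=y$.
By Lemma~\ref{lem:nec}(c), the injective immersion $F$ is a $C^k$ embedding.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved the four criteria of \cite{KA} from textbook results.
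Lemmas~\ref{lem:extend}--\ref{lem:generic} take the place of the continuous Mostow--Palais theorem, and a Fej\'er mean takes the place of the smooth one.
One integral replaces both the continuous converse Lyapunov theorem and the analysis of hitting times.
The smooth converse Lyapunov theorem turns out to be unnecessary.

The saving in the compact case comes from commutativity: stabilizers are constant on orbits, and their quotients are coordinatized by characters.
We do not claim a simpler proof of the Mostow--Palais theorem for nonabelian groups, which the study of flows does not require.

The construction also shows how many coordinates are used.
For an $\ell$-torus with $s$ orbit types, the embedding in Theorem~\ref{th:cc} has at most $(m+1)(\ell s+1)$ complex coordinates, and Theorem~\ref{th:cb} adds $m+1$ real ones.
We have not tried to minimize these numbers.

\end{document}
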